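\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\Cl}{\mathcal{C}}

\title{A Short Proof of Universality for Unimodal Mappings with Infinite
Criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and \'Swi\c{a}tek proved that the fixed points of unimodal
renormalization of a given combinatorial type converge as the order of the
critical point tends to infinity through real values, and that the limit lies
in the Eckmann-Wittwer class. We give a shorter proof, including the a priori
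bounds. Uniqueness of the limit is obtained by blowing up a quasi-conformal map
at one point of differentiability, and the expansion needed for this comes from
the inequality $|\sin y|<|y|$. Julia sets, wandering intervals and invariant
line fields do not enter the argument.
\end{abstract}

\section{Introduction}
\subsection{Overview of the problem.}
Feigenbaum~\cite{Fe} and Coullet and Tresser~\cite{CT} explained the universal
geometry of period doubling by a fixed point of renormalization. For
renormalization of period $p\ge2$, placed at the critical value, a fixed point
is a unimodal map $H$ of $[0,1]$ with
\begin{equation}\label{eq:fix}
\tau H^p(x/\tau)=H(x)
\end{equation}
for some $\tau>1$. Solutions exist for every combinatorial type and every real
order $\ell>1$ of the critical point~\cite{Ma}. For even integers $\ell$ they
are unique, by the theory of Sullivan~\cite{Su} and McMullen~\cite{Mc}.

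Eckmann and Wittwer~\cite{EW} studied the limit $\ell\to\infty$ for $p=2$ with
computer assistance. Levin and \'Swi\c{a}tek~\cite{LS} proved that the limit
exists for every combinatorial type. They obtain subsequential limits from the
bounds of~\cite{LvS}. To show that these coincide, they rebuild McMullen's
theory for maps with a flat critical point. They exclude wandering intervals,
show that the Julia set has no interior, construct a quasi-conformal conjugacy,
prove that the tower expands the hyperbolic metric off the post-critical set
and has a dense Julia set, prove that the conjugacy is unique on that set, and
finally exclude invariant line fields. The same scheme serves for circle maps
in~\cite{LS2}. We know of no other proof of the theorem.

\paragraph{Contribution of this paper.}
Of the steps just listed we keep only the quasi-conformal pull-back. Two
observations dispose of the others.

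First, no conjugacy is needed, and nothing has to be shown conformal. It is
enough to find a homeomorphism which matches two critical orbits and has a
non-zero derivative at one point of the orbit. Self-similarity then forces the
orbits to be equal. We get such a homeomorphism by a single blow-up.

Secondly, an inverse branch of a limit map is a logarithm followed by a map
which sends half-planes into half-planes. The branch of the logarithm which
takes the value $w$ contracts the hyperbolic metric of the half-plane there by
the factor $|\sin\Im w|/|\Im w|$. So we only have to keep an orbit from
converging to the real line, and Schwarz's lemma does that.

We also derive the a priori bounds from equation~(\ref{eq:fix}), instead of
quoting them. The further results of~\cite{LS}, on Julia sets and
straightening, are not discussed.

Several ingredients are borrowed. From~\cite{LS} we take the division into
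compactness and uniqueness, the logarithmic inverse branches, the pull-back by
presentation functions, and the use of the map $G$ below near the flat point.
The shortest interval and pull-back arguments are Sullivan's~\cite{Su}, towers
are McMullen's~\cite{Mc}, and the use of Pick functions is
Epstein's~\cite{Ep}. Estimate~(\ref{eq:left}) is modelled on the complex bounds
of~\cite{LvS}. Blowing up at a point of differentiability is the method of
Mostow rigidity~\cite{Mo}, and the inequality $|\sin y|\le|y|$ plays a similar
part in Misiurewicz's work on $e^z$~\cite{Mi}. For quadratic maps, a simple
proof of the complex bounds based on towers was recently found by
Levin~\cite{Le}.

\subsection{Statement of main results.}
Our setting is that of~\cite{LS}. An {\em order type} $\aleph$ of length $p$
records the order of $p$ points on the line, up to reversal. A {\em fixed point
of order $\ell$ and type $\aleph$} is a map $H=|E|^\ell$ of $[0,1]$ onto
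itself, where $E$ is a $C^2$ diffeomorphism with $E(0)=1$ and $E(x_0)=0$ for
some $x_0\in(0,1)$. It is required to satisfy~(\ref{eq:fix}) and to be
infinitely renormalizable with periodic combinatorics $\aleph$. In particular:
\begin{itemize}
\item the points $x_0,H(x_0),\dots,H^{p-1}(x_0)$ have order type $\aleph$;
\item for every $n$ the intervals $H^j([0,\tau^{-n}])$, $0\le j<p^n$, are
pairwise disjoint, and the last one contains $x_0$ in its interior.
\end{itemize}
Throughout the paper we write
\[ t=\log\tau,\qquad a_j=H^j(0),\qquad G(x)=H^{p-1}(x/\tau). \]
Equation~(\ref{eq:fix}) gives $a_1=1$, $a_{pj}=a_j/\tau$ and
$H\circ G=H/\tau$.

A real analytic diffeomorphism defined on an open interval $T$, increasing or
decreasing, will be called a {\em Pick map} if it extends univalently to
$(\CC\setminus\RR)\cup T$ and sends non-real points to non-real points. Like
the authors of~\cite{LS}, we start from the following fact of renormalization
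theory, see~\cite{Su} and~\cite[Ch.~VI]{MS}.

\begin{fact}\label{fa:eps}
For a fixed point of order $\ell>1$, the map $E$ is in the Epstein class. That
is, $E^{-1}$ is a Pick map on a neighborhood of $E([0,1])$.\footnote{Analyticity
at the end points follows from analyticity inside. The identity
$E=\pm\tau^{1/\ell}E\circ G$ expresses $E$ near $1$ through its values at
interior points. Near $0$ it reads $E(x)=g(E(x/\tau))$ with $g$ analytic at
$1$, so $E$ is a linearizing map of $g$.}
\end{fact}

\begin{theo}\label{th:1}
Let $H_m$ be fixed points of one type $\aleph$, with real orders
$\ell_m\to\infty$ and scaling constants $\tau_m$. Then $\tau_m$ tends to some
$\tau>1$, and $H_m$ tends uniformly on $[0,1]$ to a unimodal map $H$. The pair
$H,\tau$ solves~(\ref{eq:fix}) and depends only on $\aleph$.
\end{theo}

\paragraph{Eckmann-Wittwer class.}
The limit is described by the following notion from~\cite{LS}.

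\begin{defi}\label{def:ew}
Let $H$ be a smooth unimodal map of $[0,1]$ with $H(0)=1$ and minimum
$H(x_0)=0$, whose critical orbit begins with the order type $\aleph$. It is in
the {\em EW-class} if there are $\tau>1$, $R>1$ and topological disks $U_\pm$
for which the following hold.
\begin{enumerate}
\item Equation~(\ref{eq:fix}) is satisfied.
\item $H$ continues analytically to $U=U_-\cup U_+$.
\item $H:U_\pm\to D(0,R)\setminus\{0\}$ are unbranched coverings, and
$\overline U\subset D(0,R)$.
\item Locally uniformly in $U$, $H$ is a limit of principal branches
$(E_m^2)^{\ell_m/2}$, where $\ell_m\to\infty$ and $E_m$ is in the Epstein class
with $E_m(0)=1$, $-1<E_m(1)<0$.
\item There are $b'<0$ and $b\in(1,R)$ with $[b',x_0)\subset U_-$,
$(x_0,b]\subset U_+$, $H(b')=H(b)=b$ and $H'(b)>1$.
\item $U_\pm$ are symmetric about $\RR$, and
$\overline{U_-}\cap\overline{U_+}=\{x_0\}$.
\item $G(x_0)=x_0$ and $G^2(x_0+u)=x_0+u-\epsilon u^3+O(u^4)$ with
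$\epsilon>0$.
\end{enumerate}
\end{defi}

\begin{theo}\label{th:2}
The map $H$ of Theorem~\ref{th:1} belongs to the EW-class.
\end{theo}

\subsection{Plan of the proof.}
We work with inverse branches. Let $P^+$ be an increasing and $P^-$ a
decreasing Pick map, both defined on a neighborhood of $(-\infty,\log R]$ with
$R>1$. Suppose that $P^\pm(-\infty)=x_0\in(0,1)$ and $P^-(0)=0$. Put
\[ \psi_\pm=P^\pm\circ\log,\qquad U_\pm=P^\pm(\{\Re w<\log R\}),\qquad
B=[0,\psi_+(1)]. \]
By (P1) below, $U_\pm$ lies in the disk with diameter $\psi_\pm((0,R))$. Define
$H$ on $U=U_-\cup U_+$ by $H(P^\pm(w))=e^w$, and let $H(x_0)=0$.

\begin{defi}\label{def:flat}
Such a map $H$ is a {\em flat fixed point} of type $\aleph$, with scaling
constant $\tau$, if:
\begin{itemize}
\item[(F1)] $|\psi_\pm(R)|<R$ and $1<\psi_+(1)<\tau$;
\item[(F2)] equation~(\ref{eq:fix}) holds on $B$, and the intervals
$B_j=H^j(B/\tau)$, $0\le j<p$, are pairwise disjoint and ordered according to
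$\aleph$, with $x_0\in B_{p-1}$;
\item[(F3)] $G^2(x_0+u)=x_0+u-\epsilon u^3+O(u^4)$ with $\epsilon>0$.
\end{itemize}
\end{defi}

Theorems~\ref{th:1} and~\ref{th:2} are consequences of the next two statements,
applied to an arbitrary subsequence of $H_m$.

\begin{theo}\label{th:3}
Under the hypothesis of Theorem~\ref{th:1}, some subsequence of $(H_m,\tau_m)$
converges to $(H,\tau)$, uniformly on $[0,1]$, where $H$ is a flat fixed point
of type $\aleph$ with scaling constant $\tau$ and belongs to the EW-class.
\end{theo}

\begin{theo}\label{th:4}
Two flat fixed points of the same type have the same scaling constant and
coincide on $[0,1]$.
\end{theo}

Theorem~\ref{th:3} is proved in Section~\ref{sec:lim}, and Theorem~\ref{th:4}
in Sections~\ref{sec:dyn} and~\ref{sec:rig}.

\paragraph{Classical tools.}
Besides Koebe's theorems we use three properties of a Pick map $f$ on $T$,
see~\cite{Do} and~\cite{MS}.
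\begin{itemize}
\item[(P1)] $|f'(x)|=c+\int(s-x)^{-2}\,d\nu(s)$, with $c\ge0$ and a positive
measure $\nu$ on $\RR\setminus T$. If $T$ is a left half-line and $f(-\infty)$
is finite, then $f(w)=f(-\infty)\pm\int(s-w)^{-1}\,d\nu(s)$.
\item[(P2)] The Schwarzian derivative $Sf$ is non-negative. For three
consecutive intervals $L,J,L'$, the map $f$ does not decrease the cross-ratio
$|L||L'|/(|J||L\cup J\cup L'|)$. The quantity
\[ \Di(f,[u,v])=\frac{f'(u)f'(v)(v-u)^2}{(f(v)-f(u))^2} \]
is at least $1$, and it is multiplicative under composition.
\item[(P3)] For $T=(u,v)$ let $\theta_T(z)=|\arg\frac{z-u}{v-z}|$, so that
$\{\theta_T<\pi/2\}$ is the disk with diameter $T$. If $f(T)\subset T'$, then
$\theta_{T'}(f(z))\le\theta_T(z)$. This is Schwarz's lemma.
\end{itemize}
We also use the following facts on quasi-conformal maps, see~\cite{LV}.
\begin{itemize}
\item[(Q1)] The $Q$-quasi-conformal homeomorphisms of $\CC$ fixing $0$ and $1$
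form a compact family. Each has an invertible derivative almost everywhere.
\item[(Q2)] A homeomorphism which is $Q$-quasi-conformal off finitely many
regular $C^1$ arcs is $Q$-quasi-conformal.
\item[(Q3)] Let two Jordan domains be bounded by finitely many regular $C^1$
arcs, without cusps. An orientation preserving homeomorphism of the boundaries
which is a $C^1$ diffeomorphism on each arc extends quasi-conformally to the
domains. (It is a bi-Lipschitz map between quasi-circles.)
\end{itemize}

\section{Limits as $\ell_m\to\infty$}\label{sec:lim}
\subsection{Bounds}
Here $H$ is a fixed point of order $\ell\ge2$. Its left and right inverse
branches are $\psi_-(x)=E^{-1}(x^{1/\ell})$ and
$\psi_+(x)=E^{-1}(-x^{1/\ell})$.

\begin{prop}\label{pr:real}
There are $b>1$ and $r\in[\frac43b,\tau]$ such that $\psi_-$ extends to a Pick
map on $(0,\frac32b)$, and $\psi_+$ extends to a Pick map of $(0,r)$ into
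itself with $\psi_+(b)=b$. Moreover, $H^j([0,b/\tau))\subset[b/\tau,1]$ for
$0<j<p$.
\end{prop}

\begin{prop}\label{pr:tau}
There are $C$ and $\ell_0$, depending only on $p$, such that $\tau\le C$ and
$C^{-1}\le|\psi_\pm'(1)|\le C$ whenever $\ell\ge\ell_0$.
\end{prop}

\paragraph{The real tower.}
By Fact~\ref{fa:eps}, $H$ is a unimodal self-map of a neighborhood of $[0,1]$,
and~(\ref{eq:fix}) persists there. For $s\ge0$ in $\ZZ[1/p]$ and $x\in\RR$ we
may therefore put
\[ H^s(x)=\tau^nH^{p^ns}(x/\tau^n),\qquad n\text{ large}. \]
These maps form a semigroup, and $H^{s/p}(x)=\tau H^s(x/\tau)$. A point $x$ is
a turning point of $H^s$ exactly when $H^\sigma(x)=0$ for some
$\sigma\in(0,s]$. On each interval of monotonicity the inverse of $H^s$ is a
Pick map.

The intervals $I_s=H^s([0,1])$, $0\le s<1$, are pairwise disjoint and
$H$-invariant. Since $H(1)<1$ and $I_{1/p}\subset(1,\tau]$, there is a smallest
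fixed point $b$ of $H$ in $(1,\tau]$. The interval $K=[0,b)$ is invariant, and
each of its points eventually enters $[0,1]$. So each point of $K_s=H^s(K)$
eventually enters $I_s$, and the intervals $K_s$, $0\le s<1$, are pairwise
disjoint. We call them {\em blocks}.

Only the block $K$ contains $0$. Hence $H^s$ is monotone on $K$ for $s<1$, and
$x_0$ is the only turning point of $H$ in $K$. Neither $0$ nor $b$ is a turning
point of any $H^s$. Every block $K_s$ contains the turning point $H^s(x_0)$ of
$H$. If $H^s$ is monotone on a block $K_{s'}$, then $s+s'<1$ and the image is
again a block.

Let $n\ge1$. If $p^ns$ is an integer, then $K_s\subset[0,\tau^n]$. Otherwise
$K_s\subset\tau^nK_{s'}$, where $s'$ is the fractional part of $p^ns$, so $K_s$
is disjoint from $[0,\tau^nb)$. Let $r_1<r_2$ be the right ends of the first
two blocks after $K$. Then $r_1\le\tau$.

\begin{lem}\label{le:turn}
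Every $H^s$ with $s>0$ has turning points on both sides of $K$.
\end{lem}
\begin{proof}
By rescaling it suffices to treat $H$, and only the left side is in question.
The map $F=\tau H^{p-1}$ satisfies $F(H(x))=H(\tau x)$, so $F(1)=1$ and
$F'(1)=\tau$. Let $c\le\tau$ be its first turning point to the right of $1$. We
claim that $F(c)>c$. If $c\ge b$, then $F(c)\ge F(b)=\tau b>c$. If $c<b$, note
that $F(c)$ exceeds $1$ and has the form $H^\sigma(0)$, so it lies in a block
other than $K$.

Suppose that $H$ is monotone on $(-\infty,0]$, with image $[1,v)$. Then $F$
maps $[1,v)$ monotonically onto itself, so $v<c$ and $F(v)=v$. Thus $F'(1)>1$,
$F'=1$ somewhere in $(1,v)$, and $F'>1$ somewhere in $(v,c)$. This is
impossible, because $SF\le0$ makes $(F')^{-1/2}$ convex.
\end{proof}

\begin{lem}\label{le:wing}
Let $0<s\le1$. Let $v_-<0$ and $v_+>b$ be the turning points of $H^s$ closest
to $K$, and put $W_-=[v_-,0]$, $W_+=[b,v_+]$. Then each of $H^s(W_\pm)$
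contains a block, and one of them contains two. For $s=1$ we have
$H(v_+)\ge r_1$ and $H(v_-)\ge r_2$.
\end{lem}
\begin{proof}
We have $H^{\sigma_\pm}(v_\pm)=0$ with $0<\sigma_\pm\le s$. Also
$\sigma_\pm<1$, since for $s=1$ the points $v_\pm$ are maxima. Both maps
$H^{\sigma_\pm}$ are monotone on $[v_-,v_+]$, with $H^{\sigma_-}$ increasing
and $H^{\sigma_+}$ decreasing. Hence $\sigma_-\ne\sigma_+$, and one of
$K_{\sigma_\pm}$ is not the first block after $K$. The interval
$H^{\sigma_\pm}(W_\pm)$ runs from $0$ to $K_{\sigma_\pm}$, so it contains every
block to the left of $K_{\sigma_\pm}$. The map $H^{s-\sigma_\pm}$ is monotone
on it and sends these blocks to blocks. This proves the first claim.

Let $s=1$. The intervals $H(W_\pm)$ lie in $[1,\infty)$, so the blocks found in
them are different from $K$. This gives $H(v_+)\ge r_1$. Write
$\sigma=\sigma_-$. Since $H$ decreases on $W_-$ while $H^\sigma$ increases,
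$H^{1-\sigma}$ decreases on $K$. Hence $1-\sigma\ne\sigma$. If $K_\sigma$ is
not the first block after $K$, then $H(W_-)$ contains two blocks. If it is,
then $H(W_-)$ contains $K_{1-\sigma}$, which is not. In both cases
$H(v_-)\ge r_2$.
\end{proof}

\paragraph{Proof of Proposition~\ref{pr:real}.}
Choose $n$ with $\tau^n(b-1)>2b$, and let $K_s$ be the shortest block in
$[0,\tau^n]$. Blocks outside $[0,\tau^n]$ are further than $2b\ge2|K_s|$ from
$K_s$. So for $k=1,2$, an interval adjacent to $K_s$ which contains $k$ blocks
has length at least $k|K_s|$. We claim that
\[ r_k\ge\Bigl(1+\frac{k}{k+2}\Bigr)b,\qquad k=1,2. \]
This is clear if $s=0$. Otherwise, by Lemma~\ref{le:wing}, the monotone branch
of $H^s$ on $K$ covers $K_s$ with a margin $|K_s|$ on one side and $k|K_s|$ on
the other. The cross-ratio of this configuration is $k/(k+2)$. By (P2), the
margin which pulls back to the right of $K$ becomes an interval $[b,y]$ with
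$y-b\ge kb/(k+2)$. If we had $r_k<y$, then $H^s([b,r_k])$ would contain $k$
blocks and be shorter than $k|K_s|$. The claim follows.

Put $r=r_1$. The first block after $K$ contains a turning point of $H$, so for
$s=1$ Lemma~\ref{le:wing} gives $v_+\le r\le H(v_+)$ and $H(v_-)\ge\frac32b$.
These are the assertions on $\psi_\pm$. The last assertion holds because
$H^j(K/\tau)=K_{j/p}/\tau$. \qed

\paragraph{Proof of Proposition~\ref{pr:tau}.}
Write $A\preceq A'$ if $A\le(2+t)^C\tau^{C/\ell}A'$ with $C$ depending only on
$p$, and $A\asymp A'$ if this holds both ways. We have $t\asymp1$, since
$\tau\ge4/3$. Put $d_\pm=|\psi_\pm'(1)|$. It suffices to show that
$d_\pm\asymp1$ and $\tau\preceq1$, because the last inequality bounds $\tau$
for large $\ell$. The main point is the lower bound for $d_+$.

By Proposition~\ref{pr:real}, $E^{-1}$ is a Pick map on $(-\rho,\rho)$, where
$\rho=(4b/3)^{1/\ell}$. For $y\in[\tau^{-3/\ell},b^{1/\ell}]$ we have
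$\rho/(4\ell)\le\rho-y\le4t\rho/\ell$. By (P1), $|(E^{-1})'|$ varies by a factor
of at most $(16t)^2$ on this interval, and likewise on its mirror image. Hence
\begin{equation}\label{eq:koebe}
x|\psi_\pm'(x)|\asymp d_\pm\qquad\text{for }\tau^{-3}\le x\le b .
\end{equation}

Let $J_k=[\psi_-(\tau^{-k}),\psi_+(\tau^{-k})]$. Then $J_0\subset K$, and $G$
maps $J_k$ diffeomorphically onto $J_{k+1}$. The map $f=G^{-2}:J_2\to J_0$
satisfies $f(\psi_\pm(x))=\psi_\pm(\tau^2x)$. By~(\ref{eq:koebe}), $f'\asymp1$
at both ends of $J_2$, so $\Di(f,J_2)\preceq1$. Now $f$ is a composition of
Pick maps, among which are the roots $x^{1/\ell}$. On an interval $I$ with
$\max I/\min I=e^L$ we have
\[ \Di(x^{1/\ell},I)=\Bigl(\frac{\sinh(L/2)}{\ell\sinh(L/2\ell)}\Bigr)^2
\ge\cosh^2(L/4)\ge\tfrac14e^{L/2}. \]
Roots are taken on $J_1$ and on $H^j(J_1/\tau)$ for $0<j<p$. So (P2) gives
\begin{equation}\label{eq:ratio}
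\max I\preceq\min I\qquad\text{for }I=H^j(J_1/\tau),\quad 0\le j<p .
\end{equation}

The last of these intervals is $J_2=[u,v]\subset[1/\tau,1]$. Using
$\psi_-(1)=0$ and $\psi_+(b)=b$, we get from~(\ref{eq:koebe})
\[ u\asymp d_-,\qquad b-v\preceq d_+,\qquad d_-+d_+\preceq v-u. \]
Together with~(\ref{eq:ratio}) this gives $1<b\preceq v\preceq u<1$. Therefore
$b$, $u$, $d_-$ and $v-u$ are all $\asymp1$, and $d_+\preceq1$. Moreover
$|\psi_\pm'|\asymp d_\pm$ on $[u,b]$, an interval which $\psi_+$ maps into
itself.

The branch $G^{-1}/\tau$ is a composition of $p-1$ maps $\psi_\pm$, of which
$\psi_-$ is applied last. So it begins with $\zeta=\psi_-\circ\psi_+^k$ for
some $0\le k\le p-2$. The map $\zeta$ is decreasing, $|\zeta'|\asymp d_+^k$ on
$[u,b]$, and $\zeta(b)<0$. Applying~(\ref{eq:ratio}) to $\zeta(J_2)$, we obtain
\[ d_+^k\preceq|\zeta(J_2)|\preceq\zeta(v)<\zeta(v)-\zeta(b)
\preceq d_+^k(b-v)\preceq d_+^{k+1}. \]
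Thus $d_+\asymp1$. Finally, $(H^{p-1})'(1)=1$ by~(\ref{eq:fix}), and
$|H'(a_j)|\asymp a_{j+1}$ for $0<j<p$ by~(\ref{eq:koebe}). Hence
$1\asymp a_2\cdots a_p\le a_p=1/\tau$. \qed

\subsection{Limit maps}
We now prove Theorem~\ref{th:3}. Pass to a subsequence along which $\tau_m$,
the numbers $b_m,r_m$ of Proposition~\ref{pr:real} and the critical points
converge. Call the limits $\tau$, $b$, $r$ and $x_0$. The maps
\[ P_m^\pm(w)=E_m^{-1}(\mp e^{w/\ell_m}) \]
are univalent on the strip $|\Im w|<\pi\ell_m$, slit along
$[\log r_m,\infty)$ and $[\log\frac32b_m,\infty)$ respectively. Their values at
$0$ are bounded, and Proposition~\ref{pr:tau} bounds their derivatives at $0$
above and below. So along a further subsequence they converge to Pick maps,
$P^+$ on $(-\infty,\log r)$ and $P^-$ on $(-\infty,\log\frac32b)$. Put
$\psi_\pm=P^\pm\circ\log$. Then $\psi_-(1)=0$, $\psi_+(b)=b$, and
$\psi_+\le r$ on $(0,r)$.

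\paragraph{The associated dynamics of $G$.}
In the composition $f_m=G_m^{-2}$, the inverse branches of $H_m$ act on
subintervals of $[1/\tau_m,1]$. Hence $f_m$ converges to a Pick map $f$ near
$J_2=[\psi_-(\tau^{-2}),\psi_+(\tau^{-2})]$. This $f$ is a composition of Pick
maps, one of which is the logarithm. So $Sf>0$, and $\Di(f,I)>1$ on every
non-trivial interval $I$. From $|E_m\circ G_m|=\tau_m^{-1/\ell_m}|E_m|$ we see
that $f_m$ fixes the critical point with multiplier $\tau_m^{2/\ell_m}$. In the
limit,
\[ f(x_0)=x_0,\qquad f'(x_0)=1,\qquad f(\psi_\pm(x))=\psi_\pm(\tau^2x), \]
and $(f(x)-x)(x-x_0)\ge0$ on $J_2$.

The points $x^\pm=P^\pm(-\infty)$ are fixed by $f$ and interior to $J_2$. If
$x^+\ne x_0$, then $f(x)-x$ has a local extremum at $x^+$. This gives
$f'(x^+)=1$ and $\Di(f,[x_0,x^+])=1$, a contradiction. The same applies to
$x^-$, so $x^\pm=x_0$. The sign of $f(x)-x$ also gives $f''(x_0)=0$, and
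therefore $f'''(x_0)=Sf(x_0)>0$.

Let $H$ be the unimodal map with inverse branches $\psi_\pm$. Its branches are
monotone and their inverses converge, so $H_m\to H$ uniformly on
$[0,\psi_+(1)]$. The numbers $H_m(1/\tau_m)$ stay away from $1$, since
$\psi_-$ is continuous and vanishes at $1$. Also $H_m(1)<H_m(1/\tau_m)$,
because $H_m(1)$ is not in $H_m([0,1/\tau_m])$. Hence $1<\psi_+(1)<b$.

Equation~(\ref{eq:fix}) passes to the limit on $B$, and $G^2=f^{-1}$, which
proves (F3). By Proposition~\ref{pr:real}, $B_j\subset[b/\tau,1]$ for $0<j<p$,
so these intervals miss $B_0$. As $H$ maps the $B_j$ into each other
cyclically, they are pairwise disjoint. They are then ordered as they are for
$H_m$. This proves (F2).

\paragraph{Complex bounds.}
By (P1), $P^\pm(w)=x_0\pm\int(s-w)^{-1}d\nu_\pm(s)$. Thus $P^+$ is a sum of
log-convex functions, and $\varphi(w)=\log P^+(w)-w$ is convex. It is analytic
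and not affine, hence strictly convex. Since $\varphi(\log b)=0$ and $\varphi$
has a non-positive limit at $\log r>\log b$, we get $\psi_+(R)<R$ for $b<R<r$,
and $H'(b)>1$.

The measure $\nu_-$ is carried by $[\log\frac32b,\infty)$, and
$\int d\nu_-/s=x_0<1$ because $P^-(0)=0$. Therefore
\begin{equation}\label{eq:left}
|\psi_-(b)|=\int\frac{\log b}{s-\log b}\,\frac{d\nu_-(s)}{s}
<\frac{\log b}{\log\frac32}\le\frac{b}{e\log\frac32}<b .
\end{equation}
So (F1) holds for $R$ slightly larger than $b$, and $H$ is a flat fixed point.

\paragraph{Conditions of the EW-class.}
Conditions 1 and 7 are contained in (F2) and (F3). Conditions 2, 3 and 6 follow
from (F1), since $U_\pm$ lies in the disk with diameter $\psi_\pm((0,R))$.
Condition 4 is the convergence $(P_m^\pm)^{-1}\to(P^\pm)^{-1}$. Condition 5
holds with $b'=\psi_-(b)$. Smoothness at $x_0$ is noted after
Lemma~\ref{le:flat} below. Theorem~\ref{th:3} follows.

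\section{Dynamics of flat fixed points}\label{sec:dyn}
From now on $H$ is a flat fixed point. For $0\le j<p$ let
$\zeta_j:B_{p-1}\to B_j$ be the inverse of $H^{p-1-j}$. It is a composition of
maps $\psi_\pm$, and a Pick map near
$B_{p-1}=[\psi_-(1/\tau),\psi_+(1/\tau)]$. We have $G^{-1}=\tau\zeta_0$, and
equation~(\ref{eq:fix}) reads
\begin{equation}\label{eq:abel}
P^\pm(w)=\tau\,\zeta_0\bigl(P^{\pm\varepsilon}(w-t)\bigr),
\end{equation}
where $\varepsilon$ is the sign of $G'$. This holds for $w<0$, and so for all
non-real $w$ by analytic continuation.

\subsection{The flat point}
\begin{lem}\label{le:flat}
As $w\to\infty$ in the half-plane $\Re w\le\log R$,
\[ P^\pm(w)-x_0\sim\pm(-\epsilon w/t)^{-1/2}, \]
and this relation may be differentiated.
\end{lem}
\begin{proof}
Put $u(w)=P^\pm(w)-x_0$. Then $u\to0$ by (P1). By~(\ref{eq:abel}) and (F3),
$u(w-2t)-u(w)\sim-\epsilon u^3$. The function $u$ is univalent on disks around
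$w$ whose radii tend to infinity. By Koebe's theorem, the left side is
therefore asymptotic to $-2tu'(w)$. Hence $(u^{-2})'\to-\epsilon/t$, and it
remains to integrate.
\end{proof}

Thus, for $c\le\log R$, the {\em petal} $P^\pm(\{\Re w<c\})$ is bounded by two
regular $C^1$ arcs, with parameter $|\Im w|^{-1/2}$ near $x_0$. They leave
$x_0$ at the angle $\pi/4$ to the real line. In a smaller sector,
$|H(x_0+u)|\le\exp(-c'|u|^{-2})$ with $c'>0$. By Cauchy's estimates, $H$ is
$C^\infty$ on $[0,1]$.

\subsection{Quasi-conformal equivalence}\label{sec:qc}
Let $\hat H$ be a second flat fixed point of the same type. Objects belonging
to it will carry a hat. For each $j$, the points $a_j$ and $\hat a_j$ lie on the
same side of the respective critical points. For $j\not\equiv-1 \pmod p$ this
is (F2). For the other $j$ it follows by induction from $a_{pi+p-1}=G(a_i)$,
since $G$ and $\hat G$ have the same orientation.

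A quasi-conformal homeomorphism $\Phi$ of $\CC$ is {\em admissible} if it
commutes with complex conjugation and fixes $0$ and $1$. Its {\em lift}
$\tilde\Phi$ is defined by $\exp\circ\,\tilde\Phi=\Phi\circ\exp$ and
$\tilde\Phi(0)=0$. The lift preserves the upper half-plane $\HH$ and commutes
with $w\mapsto w+2\pi i$. We call $\Phi$ {\em matching} if it is admissible and
$\Phi(a_j)=\hat a_j$ for all $j$.

\begin{prop}\label{pr:qc}
There are $Q$ and matching $Q$-quasi-conformal maps $\Phi_N$, $N\ge0$, such
that $\hat H\circ\Phi_{N+1}=\Phi_N\circ H$ on $U$.
\end{prop}

The proof uses the pull-back argument twice.

\paragraph{Presentation functions.}
Take $\varrho>1$ close to $1$, and smaller than $\psi_+(1)$, $\hat\psi_+(1)$,
$R$ and $\hat R$. Let $D=D(0,\varrho)$ and $D_0=D/\tau$. For $0<j<p$ put
\[ P_j^\pm(w)=\zeta_j(P^\pm(w-t)),\qquad \Re w<\log\varrho, \]
and let $D_j$ be the union of the images of these two maps. By (P3), $D_j$ lies
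in a disk whose diameter tends to $B_j$ as $\varrho\to1$. Of the intervals
$B_j\subset[0,1]$, only $B_1$ reaches the point $1$. The right end $x$ of the
corresponding diameter solves $\tau H^{p-1}(x)=\varrho$. Since $\tau H^{p-1}$
fixes $1$ with derivative $\tau$, we have $x<\varrho$. So we can fix $\varrho$
such that $\overline{D_0},\dots,\overline{D_{p-1}}$ are pairwise disjoint
subsets of $D$, and the same holds for $\hat H$.

Let $\Phi$ be admissible and equal to the identity outside $D$. Define $M\Phi$
to be the identity outside $D$, and put
\[ M\Phi(z)=\Phi(\tau z)/\hat\tau\ \text{ on }D_0,\qquad
M\Phi\circ P_j^\pm=\hat P_j^\pm\circ\tilde\Phi . \]
The resulting values on the boundaries of the $D_j$ do not depend on $\Phi$. By
Lemma~\ref{le:flat}, the remaining part of $\HH$ is a Jordan domain bounded by
finitely many regular $C^1$ arcs meeting at right angles. Interpolate affinely
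on its real sides. The boundary map then satisfies (Q3). Choose one extension,
independent of $\Phi$, and reflect it to the lower half-plane. By (Q2), the
dilatation of $M\Phi$ does not exceed the larger of the dilatation of $\Phi$
and a constant.

For $i\ge1$ we have $a_{pi}=a_i/\tau$ and $a_{p(i-1)+j}=P_j^\pm(\log a_i)$,
with the same signs for $H$ and $\hat H$. So if $\Phi(a_i)=\hat a_i$ for
$i\le n$, then $M\Phi(a_i)=\hat a_i$ for $i\le pn$. In particular $M\Phi$ is
admissible. By (Q1), the sequence $M^n(\mathrm{id})$ has a limit point, and it
is a matching map.

\paragraph{Proof of Proposition~\ref{pr:qc}.}
Change this map radially outside $D$, to get a matching map $\Phi_0$ with
$\Phi_0(z)=\hat Rz/R$ for $|z|\ge R$. Given $\Phi_N$, define $\Phi_{N+1}$ by the
same linear formula for $|z|\ge R$, and on $U$ by
\[ \Phi_{N+1}\circ P^\pm=\hat P^\pm\circ\tilde\Phi_N . \]
The values on $\partial U$ do not depend on $N$. By (F1), Lemma~\ref{le:flat}
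and (Q3), we can fill $D(0,R)\setminus U$ as before with one fixed
quasi-conformal map. So the dilatations stay bounded. Since
$a_j=P^\pm(\log a_{j+1})$, every $\Phi_N$ is matching. \qed

\section{Rigidity}\label{sec:rig}
In this section we prove Theorem~\ref{th:4}. For two homeomorphisms $g,h$ on
the same open set, we write $g\sim h$ if $g\circ h^{-1}$ is holomorphic. This
relation passes to locally uniform limits which are homeomorphisms.

\subsection{Passing to the tower}
\begin{prop}\label{pr:fam}
There is a non-empty family $\Cl$ of matching $Q$-quasi-conformal maps with the
following properties.
\begin{itemize}
\item[(a)] If $\Phi\in\Cl$ and $k\in\ZZ$, then
$z\mapsto\hat\tau^k\Phi(z/\tau^k)$ is in $\Cl$.
\item[(b)] For every $\Phi\in\Cl$ there is $\Phi^*\in\Cl$ such that
$\Phi\circ P^\pm\sim\tilde\Phi^*$ on $\CC\setminus\RR$.
\end{itemize}
\end{prop}
\begin{proof}
For $k\ge0$ the maps $\Phi_{k,N}(z)=\hat\tau^k\Phi_N(z/\tau^k)$ are matching.
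Let $\Cl$ consist of their limits along sequences with $k\to\infty$ and
$N/p^k\to\infty$. Then (a) is clear.

Let $H_k(z)=\tau^kH(z/\tau^k)$, defined on $\tau^kU$, and let $\Omega_k$ be the
set of non-real $w$ with $\Re w<\log R+kt$. We claim that
\[ H_k^{p^k}(P^\pm(w))=e^w\qquad\text{for }w\in\Omega_k, \]
all iterates being defined. For $k=0$ this is the definition of $H$. Assume the
claim for $k$. It implies that for non-real $z\in\tau^kU\subset D(0,\tau^kR)$,
the points $\psi_\pm(z)$ are again non-real points of $\tau^kU$, and
$H_k^{p^k}$ maps them to $z$. For $w\in\Omega_{k+1}$, apply this $p-1$ times,
starting from $z=P^{\pm\varepsilon}(w-t)$. By~(\ref{eq:abel}), $H_k^{p^{k+1}}$
maps $P^\pm(w)/\tau$ to $e^{w}/\tau$. This is the claim for $k+1$.

By Proposition~\ref{pr:qc} it follows that on $\Omega_k$
\[ \hat H_k^{p^k}\circ\Phi_{k,N}\circ P^\pm=\exp\circ\,\tilde\Phi_{k,N-p^k}. \]
Since $\hat H_k$ is locally conformal,
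$\Phi_{k,N}\circ P^\pm\sim\tilde\Phi_{k,N-p^k}$ there. Passing to the limit
along a subsequence gives (b).
\end{proof}

\subsection{Orbits which do not approach the real line}
A {\em move} replaces a point $z$ by $\tau z$, by $z/\tau$, or by $H(z)$ if
$z\in U$. The {\em height} of a point $P^\pm(w)\in U$ is $|\Im w|$. The points
from which $\RR$ can be reached by finitely many moves lie on countably many
analytic curves. We call all other points {\em generic}.

\begin{prop}\label{pr:orbit}
From every generic point there starts an infinite sequence of moves in which
$H$ is applied infinitely often, and the heights at which it is applied do not
tend to $0$.
\end{prop}

Let $A=\{\varrho/\tau<|z|\le\varrho\}$, with $\varrho$ as in
Section~\ref{sec:qc}. We first deal with the part of $A$ near $x_0$ which is
not covered by $U$.

\begin{lem}\label{le:exit}
There is $\delta>0$ with the following property. From any non-real
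$z\in A\setminus U$ one can reach, by zero or more moves, a point with
$|\arg|\ge\delta$ or a point of $U$ of height at least $\delta$.
\end{lem}
\begin{proof}
Let $\alpha(u)\in[0,\pi/2]$ be the angle between $u$ and the real line. By
Lemma~\ref{le:flat} and (F3), there is a small $\eta>0$ such that for
$0<|u|<\eta$:
\begin{itemize}
\item if $\alpha(u)\le\pi/5$, then $x_0+u\in U$, and if also
$\alpha(u)\ge\pi/6$, then this point has height at least $1$;
\item $G^2$ is a composition of moves at $x_0+u$, and it changes $\alpha(u)$ by
less than $\pi/30$;
\item $G^2$ adds $2\epsilon+O(|u|)$ to $u^{-2}$, with an error smaller than
$\epsilon$.
\end{itemize}
As $U$ contains $[\varrho/\tau,\varrho]\setminus\{x_0\}$, we can choose
$\delta<\eta/4$ so that every $z\in A\setminus U$ with $|\arg z|<\delta$ is
within $\eta$ of $x_0$. Such a $z=x_0+u$, if non-real, lies in the region
$\{|u|<\eta,\ \alpha(u)>\pi/5\}$. Its $G^2$-orbit must leave this region, for
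otherwise $u_n^{-2}\sim2\epsilon n$ and $\alpha(u_n)\to0$. At the first exit
$\alpha\ge\pi/6$. If $|u|\ge\eta$ at that moment, the point has
$|\arg|\ge\eta/4$. If not, it lies in $U$ and has height at least $1$.
\end{proof}

\paragraph{Proof of Proposition~\ref{pr:orbit}.}
Any point can be scaled into $U$, since $0\in U$. If from every point reachable
from $z$ one can reach a point of height at least $\delta$, we are done. So,
after some moves, we may assume that all reachable points of $U$ have height
less than $\delta$. After one more application of $H$, all reachable points
also have $|\arg|<\delta$. By Lemma~\ref{le:exit}, those which lie in $A$ belong
to $U$. This lets us define an orbit
\[ z_n=P^\pm(w_n)\in A,\qquad z_{n+1}=\tau^{k_n}e^{w_n},\qquad
|\Im w_n|<\delta . \]
We suppose that $\Im w_n\to0$ and derive a contradiction.

We have $\arg z_{n+1}=\Im w_n\to0$. For real $w\ge0$, $P^-(w)\le0$ and
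$P^+(w)>\varrho$. Hence $|e^{w_n}|<1$ for large $n$, and we may assume this for
all $n$. Note that $z_n=\psi_\pm(e^{w_n})$, with the principal logarithm.

Let $\omega$ be the closure of $\{a_j\}$, and
$X=\bigcup_{k\ge0}\tau^k\omega$. By (F2), $\omega\cap B_0=\omega/\tau$. Hence
$X$ is closed, $\tau X=X$ and $X\cap B=\omega$. A {\em gap} is a component of
$(0,\infty)\setminus X$. Since $H(\omega)\subset\omega$, the maps $\psi_\pm$
send every gap contained in $(0,1)$ into a gap. There are two cases.

{\em Case 1: the sequence $z_n$ accumulates at a point of a gap $T$.} Then
$\theta_T(z_m)\to0$ along a subsequence. Suppose that
$\theta_{T'}(z_{n+1})<\pi/2$ for some gap $T'$. The disk with diameter
$\tau^{-k_n}T'$ contains $e^{w_n}$, and $1\in X$, so the gap $\tau^{-k_n}T'$
lies in $(0,1)$. By (P3) there is a gap $T''$ with
$\theta_{T''}(z_n)\le\theta_{T'}(z_{n+1})$. Going back from $m$ to $0$, and
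noting that $|\arg|\le\theta_{T''}$ for every gap, we get
$|\arg z_0|\le\theta_T(z_m)\to0$. So $z_0$ is real, a contradiction.

{\em Case 2: the sequence $z_n$ accumulates only on $X$.} Then for large $n$
the point $z_n$ is close to one of $B_1,\dots,B_{p-1}$, which all lie in
$(\varrho/\tau,1]$. If it is close to $B_j$ with $j<p-1$, then $k_n=0$ and
$z_{n+1}$ is close to $B_{j+1}$. If it is close to $B_{p-1}$, then
$|e^{w_n}|<\varrho/\tau$ and $k_n\ge1$. Consider the infinitely many times
which immediately follow a visit near $B_{p-1}$. If $m<m'$ are two consecutive
such times, then
\[ z_m=P_j^\pm\bigl(\log(\tau^{1-k}z_{m'})\bigr) \]
for some $0<j<p$ and $k\ge1$. The right side is a Pick map of $(0,\varrho)$
into itself, evaluated at $z_{m'}$. By (P3), the positive numbers
$\theta_{(0,\varrho)}(z_m)$ do not decrease along these times. But they tend to
$0$, since $z_m$ approaches $[1/\tau,1]$. This is again a contradiction. \qed

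\subsection{The blow-up}
\begin{prop}\label{pr:smooth}
Some matching map is a diffeomorphism near the point $1$.
\end{prop}
\begin{proof}
Take $\Phi\in\Cl$ and a generic point $z$ at which $\Phi$ has an invertible
derivative $\Lambda$. Proposition~\ref{pr:orbit} gives non-real points $w_n$
and integers $k_n$ with
\[ z=\tau^{k_0}P^\pm(w_0),\qquad e^{w_n}=\tau^{k_{n+1}}P^\pm(w_{n+1}), \]
such that $\Im w_n$ does not tend to $0$. On the half-plane containing
$e^{w_n}$, let $\lambda_n$ be the branch of the logarithm which sends this
point to $w_n$. With the same signs as above, define
\[ \xi_0=\tau^{k_0}P^\pm,\qquad
\xi_{n+1}=\xi_n\circ\lambda_n\circ(\tau^{k_{n+1}}P^\pm). \]
Then $\xi_n$ is univalent on the half-plane containing $w_n$, and
$\xi_n(w_n)=z$. By Proposition~\ref{pr:fam} and induction, $\Phi\circ\xi_n$ is
$\sim$-equivalent there to the lift of an element of $\Cl$.

The maps $\tau^kP^\pm$ do not expand the metric $|dw|/|\Im w|$, and $\lambda_n$
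contracts it at $e^{w_n}$ by the factor $|\sin\Im w_n|/|\Im w_n|$. Therefore
\begin{equation}\label{eq:sin}
|\xi_n'(w_n)|\,|\Im w_n|\le|\Im z|\prod_{j<n}
\frac{|\sin\Im w_j|}{|\Im w_j|}\longrightarrow0 .
\end{equation}

Replacing $z$ by $\bar z$ if necessary, we pass to a subsequence on which
$\Im w_n$ is bounded below by a positive constant. Then
$\epsilon_n=|\xi_n'(w_n)|\to0$. Choose $c_n\in t\ZZ+2\pi i\ZZ$ with
$\Im c_n\ge0$ so that $w_n-c_n$ stays in a compact subset of $\HH$, and put
\[ g_n(w)=\frac{\xi_n(w+c_n)-z}{\epsilon_n},\qquad w\in\HH . \]
By Koebe's theorem we may assume that $g_n$ tends to a univalent map $g$.
Since $\Phi$ is differentiable at $z$,
\[ \frac{\Phi(z+\epsilon_ng_n)-\Phi(z)}{\epsilon_n}\longrightarrow
\Lambda\circ g \]
locally uniformly on $\HH$. Lifts commute with translation by $2\pi i$, and
translation by $t$ is absorbed by Proposition~\ref{pr:fam}(a). So the left side
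is $\sim\tilde\Psi_n$ on $\HH$ for some $\Psi_n\in\Cl$. By (Q1) we may assume
that $\Psi_n$ tends to a matching map $\Psi$. Then
$\tilde\Psi\sim\Lambda\circ g$ on $\HH$, so $\tilde\Psi$ is a real analytic
diffeomorphism of $\HH$. Since $2\pi i\in\HH$, the map $\Psi$ is a
diffeomorphism near $e^{2\pi i}=1$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:4}.}
Let $\Psi$ be the map just found, and let $\gamma>0$ be its derivative at $1$
along the real line. Fix $j\ge1$. We have $a_{p^nj+1}=H(a_j/\tau^n)$,
$H(0)=1$ and $H'(0)\ne0$, and likewise for $\hat H$. Since $\Psi$ is matching,
\[ \gamma=\lim_{n\to\infty}\frac{\hat a_{p^nj+1}-1}{a_{p^nj+1}-1}
=\frac{\hat H'(0)}{H'(0)}\cdot\frac{\hat a_j}{a_j}\cdot
\lim_{n\to\infty}\Bigl(\frac{\tau}{\hat\tau}\Bigr)^n . \]
Hence $\tau=\hat\tau$, and $\hat a_j/a_j$ does not depend on $j$. As
$a_1=\hat a_1=1$, the two critical orbits are equal. So $H=\hat H$ on this
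orbit, which accumulates at $0$ and at $1$. By analytic continuation, the left
inverse branches of $H$ and $\hat H$ coincide, and so do the right ones. Thus
$H=\hat H$ on $[0,1]$. \qed

\medskip
This completes the proof of Theorems~\ref{th:1} and~\ref{th:2}.

\end{document}
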